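\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Med}{{\mathcal M}}
\newcommand{\Sp}{{\mathcal V}}
\newcommand{\Tw}{{\mathcal U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Invisible Residual Stress]{Invisible Residual Stress and Non-Uniqueness in the Inverse Problem of Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
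\label{section:intro}

Let an elastic body fill a domain $\Omega\subset\RR^n$, $n=2$ or $n=3$,
with exterior normal $\nu$, and suppose that it carries a stress $R$ while at rest.
A small motion $u(t,x)$ about this state is governed by
\begin{equation}
\label{motion}
\rho\,\partial_t^2u=\nabla\cdot S,\qquad S=R+\nabla u\,R+CE,
\end{equation}
where $E=(\nabla u+\nabla u^T)/2$. See \cite{Hoger}, \cite{ManLu}.
The density $\rho$, the elasticity tensor $C$, and the residual stress $R$
form a \emph{medium} $\Med=(\rho,C,R)$. Put
$$
W(\nabla u)=CE:E+\tr(\nabla u\,R\,\nabla u^T).
$$
We call $\Med$ \emph{admissible} if the following conditions hold.
$C$ and $R$ are bounded and $C^\infty$ on $\overline\Omega$.
$C$ is a symmetric and uniformly positive definite map on symmetric matrices.
$R$ is symmetric and $\nabla\cdot R=0$.
$W(v\otimes\xi)$ has a positive lower bound for unit vectors $v,\xi$.
The density is continuous and lies between two positive constants.
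An admissible medium is \emph{smooth} if $\rho$ is $C^\infty$ as well.

The Dirichlet-to-Neumann (DN) map $\Lambda$ sends the boundary values of a
solution of \eqref{motion} which starts from rest to its traction $S\nu$ on
$\RR\times\partial\Omega$.
Hansen and Uhlmann \cite{HU} ask how much of $C$ and $R$ can be found from $\Lambda$.
For isotropic $C$ and small $R$ they show that $\Lambda$ determines the travel
times of shear and of compressional waves.
We show that, for anisotropic $C$, the DN map need not even reveal whether the
body is stressed.

\begin{Theorem}
\label{thm:main}
Let $\Omega\subset\RR^2$ be a bounded domain with smooth boundary, and let $0<\alpha<1$.
There are admissible media $\Med^{(1)}$ and $\Med^{(2)}$, equal and homogeneous
near $\partial\Omega$, such that
$$
\Lambda^{(1)}=\Lambda^{(2)},\qquad R^{(1)}=0,\qquad R^{(2)}\neq0.
$$
The tensor $C^{(1)}$ is constant, and $C^{(2)}$ is not.
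Both densities belong to $C^\alpha(\overline\Omega)$ and are $C^\infty$ except at four points.
\end{Theorem}

The measurements are made on the entire boundary and for all time.
The two media are not related by a change of variables.
Indeed, the maximal ratio of wave speeds at a point, which no such change affects,
is constant in $\Med^{(1)}$ but not in $\Med^{(2)}$.
The same is true of the pairs in the next two theorems.

The density can be made smooth at the price of an arbitrarily small inaccessible part
of the boundary.
For an open set $\Gamma\subset\partial\Omega$ we write $\Lambda_\Gamma$ for the DN map
with input and output on $\Gamma$.
The rest of the boundary is either \emph{clamped}, $u=0$, or \emph{sliding}, which means
that $u\cdot\nu$ and the tangential traction vanish.

\begin{Theorem}
\label{thm:arcs}
Let $\Omega\subset\RR^2$ be a bounded domain with smooth boundary which coincides with
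the square $]-1,1[^2$ near the curve $|x_1|+|x_2|=1$.
Clamp four arbitrarily short boundary arcs centred at $(\pm1,0)$ and $(0,\pm1)$,
and let $\Gamma$ be the rest of $\partial\Omega$.
Then there is an infinite-dimensional family of smooth media with $R\neq0$ which have
the same map $\Lambda_\Gamma$ as one homogeneous medium with $R=0$.
\end{Theorem}

For example, $\Omega$ may be a square with rounded corners.
It may also be a disc with four small holes, with $\Gamma$ containing the whole outer circle.

In three dimensions a different mechanism is at work.
For $c>1$ define a positive definite, transversely isotropic tensor $C_c$ by
\begin{equation}
\label{Cc}
\begin{split}
C_cE:E={}&(c-1)(\tr E)^2+E_{33}^2+(E_{11}-E_{22})^2\\
&+4E_{12}^2+4c(E_{13}^2+E_{23}^2).
\end{split}
\end{equation}
Given a smooth function $\sigma(x_3)$ with $\sup|\sigma|<1$, let $\Med_\sigma$ be the medium
\begin{equation}
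\label{Msigma}
\rho=1+\sigma,\qquad C=C_{2/\rho},\qquad R=\sigma\diag(1,1,0).
\end{equation}
Note that $\Med_0$ is homogeneous and free of stress.

\begin{Theorem}
\label{thm:plate}
Let $\Omega=Q\times{]0,1[}$, where $Q$ is $\RR^2$ or an open rectangle.
Let $I\subset{]0,1[}$ be an open interval.
Impose the sliding condition on the belt $\partial Q\times\overline I$, and let $\Gamma$ be
the rest of $\partial\Omega$.
If $\sigma\in C_c^\infty(I)$, $|\sigma|<1$, and $\int\sigma=0$, then $\Med_\sigma$ is
admissible and has the same map $\Lambda_\Gamma$ as $\Med_0$.
\end{Theorem}

For the plate, $Q=\RR^2$, there is no belt, and the full DN maps agree.
The condition $\int\sigma=0$ says that the stress has no resultant.
So every such profile of equibiaxial stress can be hidden.
We deduce a result for arbitrary bounded bodies and finite time.

\begin{Corollary}
\label{cor:finite}
Let $\Omega\subset\RR^3$ be a bounded domain with smooth boundary, and let $T,\varepsilon>0$.
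There are smooth media whose DN maps agree on $[0,T]\times\partial\Omega$, although
$R^{(1)}=0$ and $R^{(2)}(x_0)\neq0$ at a point $x_0$ with the following property.
A segment from $\partial\Omega$ to $x_0$ is traversed in time less than $\varepsilon$
at the least wave speed of either medium.
\end{Corollary}

Theorem~\ref{thm:arcs} and Corollary~\ref{cor:finite} have no analogue for the wave equation
of a smooth Riemannian metric.
There the boundary control method recovers the metric, up to isometry, from any open piece
of the boundary, and data up to time $T$ suffice to depth $T/2$, \cite{Belishev}, \cite{KKL}.

Earlier work on \eqref{motion} has been directed towards uniqueness.
Isotropic media with residual stress are studied in \cite{HU} and by Rachele \cite{Rachele}.
For isotropic media with $R=0$ see Stefanov, Uhlmann, and Vasy \cite{SUV} and the recent
paper \cite{DDDZ}.
For anisotropic media with $R=0$ there are uniqueness theorems in piecewise homogeneous and
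piecewise analytic classes, \cite{CNO}, \cite{dHNZ}, and generic tensors are determined
at the boundary, \cite{ISSW}.
The closest results in the opposite direction are the invariances under changes of variables
described by Mazzucato and Rachele \cite{MR} and by Ilmavirta and Schl\"uter \cite{IS}, and the
plane tensors with equal lens data in \cite{ISS}.
We know of no earlier pair of inequivalent elastic media with equal hyperbolic DN maps.

Our examples have limits. In each of them all wave speeds coincide in some direction,
so they are not generic, and at least one medium of each pair is stressed.
We do not decide whether the full DN map for all time determines a smooth medium in a
bounded domain, in either dimension.

Section~\ref{section:equal} gives a criterion for the equality of DN maps.
We apply it to stratified media in section~\ref{section:strat}, and to plane media in
section~\ref{section:plane}.
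In the plane it leads to a nonlinear wave equation for the Airy function of $R$, and
Theorem~\ref{thm:main} requires a compactly supported solution of this equation.
We construct one in sections~\ref{section:amp} and~\ref{section:proof} by a cascade of
parametric resonances.
The use of resonance with H\"older coefficients is due to Colombini, De Giorgi, and
Spagnolo \cite{CDS}, and cascades underlie the non-uniqueness examples of \cite{Plis} and \cite{CJS}.
The passage from linear to nonlinear growth is modelled on Guo and Strauss \cite{GS}.

\section{Media with Equal Boundary Measurements}
\label{section:equal}

Let $\Sp\subset H^1(\Omega)^n$ consist of the fields which satisfy the constraint,
$u=0$ or $u\cdot\nu=0$, on $\partial\Omega\setminus\Gamma$.
Let $\Sp_0\subset\Sp$ consist of those which also vanish on $\Gamma$.
A medium defines symmetric bilinear forms by
$$
\fm(u,u)=\int_\Omega\rho|u|^2\,dx,\qquad \fa(u,u)=\int_\Omega W(\nabla u)\,dx.
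$$
We need G\aa rding's inequality for $\fa$ on $\Sp_0$.
It follows from admissibility if $\Omega$ is bounded and $\Sp_0=H_0^1(\Omega)^n$.
For Theorem~\ref{thm:plate} we verify it in section~\ref{section:strat}.
Then, for each $f\in C^\infty(\RR;\Sp)$ vanishing for $t\le0$, there is a unique
$u\in f+C^\infty(\RR;\Sp_0)$ which vanishes for $t\le 0$ and satisfies
$$
\fm(\partial_t^2u,v)+\fa(u,v)=0\quad\text{for $v\in\Sp_0$}.
$$
See \cite[Ch.~3, Sect.~8]{LM}.
The left hand side is a functional of $v\in\Sp/\Sp_0$, and by Green's formula it
represents $(S-R)\nu$ on $\Gamma$.
In all our examples $R\nu=0$ on $\Gamma$. So this functional is $\Lambda_\Gamma f$.

\begin{Lemma}
\label{criterion}
Let $\Tw$ be a bounded linear automorphism of $\Sp$. Assume that $\Tw u-u\in\Sp_0$ and
$$
\fm^{(2)}(\Tw u,\Tw u)=\fm^{(1)}(u,u),\qquad \fa^{(2)}(\Tw u,\Tw u)=\fa^{(1)}(u,u)
$$
for all $u\in\Sp$. Then $\Lambda^{(1)}_\Gamma=\Lambda^{(2)}_\Gamma$.
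\end{Lemma}

\begin{proof}
$\Tw$ maps $\Sp_0$ onto itself and induces the identity on $\Sp/\Sp_0$.
Let $u$ be the solution for $\Med^{(1)}$ with data $f$. By polarization,
$$
\fm^{(2)}(\partial_t^2\Tw u,\Tw v)+\fa^{(2)}(\Tw u,\Tw v)
=\fm^{(1)}(\partial_t^2u,v)+\fa^{(1)}(u,v),\quad v\in\Sp.
$$
Taking $v\in\Sp_0$ shows that $\Tw u$ is the solution for $\Med^{(2)}$ with data $f$.
Taking general $v$ shows that the tractions agree.
\end{proof}

We shall use the minors
$J_{ij}(u)=\partial_iu_i\,\partial_ju_j-\partial_ju_i\,\partial_iu_j$.
They vanish when $\nabla u$ has rank one.
They are divergences, so $\int J_{ij}(u)\,dx$ does not change when an element of
$H_0^1$ is added to $u$.

Next we make precise the invariant mentioned in the introduction.
Define the symmetric matrix $A(x,\xi)$ by $A(x,\xi)v\cdot v=W(v\otimes\xi)$.
For $|\xi|=1$ the eigenvalues of $A/\rho$ are the squared wave speeds. Set
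$$
\kappa(x)=\max_{\xi\neq0}\frac{\lambda_{\max}(A(x,\xi))}{\lambda_{\min}(A(x,\xi))}.
$$
Suppose that a substitution $u\mapsto G\,(u\circ\Psi)$, with a diffeomorphism $\Psi$ and an
invertible matrix function $G$, conjugates the operators
$u\mapsto\rho^{-1}\nabla\cdot S$ of two media.
Then the matrices $A/\rho$ at corresponding covectors are similar.
Hence $\kappa^{(2)}=\kappa^{(1)}\circ\Psi$.
If $C$ is constant and $R=0$ then $\kappa$ is constant, whatever the density.

\section{Stratified Media}
\label{section:strat}

Here $n=3$. Write $x=(x',z)$ and $u=(v,w)$ with $z=x_3$ and $w=u_3$. Put
$$
Bu=(\nabla'w,\ \nabla'\!\cdot v),\qquad D=\partial_z+B.
$$
$B$ is the generator of the acoustic system in the horizontal plane.
Its symbol is $i$ times a real symmetric matrix with eigenvalues $0$ and $\pm|\xi'|$.
The operators $e^{sB}$ are unitary on $L^2$, commute with $\nabla'$, and enlarge supports
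by at most $|s|$.

\begin{Lemma}
\label{strat-energy}
The medium $\Med_\sigma$ is admissible, and
\begin{equation}
\label{W-strat}
W=\frac2\rho|Du|^2-Bu\cdot Du+\rho|\nabla'u|^2-J_{13}-J_{23}-2J_{12}.
\end{equation}
The sum of the first three terms is at least a positive constant times $|\nabla u|^2$.
\end{Lemma}

\begin{proof}
We have $Du=(2E_{13},2E_{23},\tr E)$.
With $r=\partial_1v_2-\partial_2v_1$, expansion gives
\begin{align*}
C_cE:E&=c|Du|^2-2\,\partial_zw\,\nabla'\!\cdot v+r^2-4J_{12},\\
r^2&=|\nabla'u|^2-|Bu|^2+2J_{12},\\
2\,\partial_zw\,\nabla'\!\cdot v&=Bu\cdot\partial_zu+J_{13}+J_{23}.
\end{align*}
The residual stress contributes $\sigma|\nabla'u|^2$. This proves \eqref{W-strat}.
Since $|Bu|\le\sqrt2\,|\nabla'u|$, the first three terms add up to at least
$|Du|^2/\rho+\rho|\nabla'u|^2/2$, which dominates $|\nabla u|^2$.
Finally, $2/\rho>1$ and $\nabla\cdot R=0$.
\end{proof}

Let $\sigma$ be as in Theorem~\ref{thm:plate}.
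Then $\theta(z)=z+\int_0^z\sigma$ is a diffeomorphism of $I$ which is the identity near the
endpoints and outside $I$, and $\theta'=\rho$. Define
\begin{equation}
\label{U-strat}
(\Tw u)(\cdot,z)=e^{(\theta(z)-z)B}\,u(\cdot,\theta(z)).
\end{equation}
This operator commutes with $B$ and $\nabla'$. Differentiating in $z$ we find
\begin{equation}
\label{DU}
D\,\Tw=\rho\,\Tw D.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plate}]
First let $Q=\RR^2$.
The minors integrate to zero for $u\in\Sp_0$. So Lemma~\ref{strat-energy} gives
G\aa rding's inequality.
By \eqref{DU}, $\Tw$ is bounded on $H^1$.
Its inverse has the form \eqref{U-strat} with $\theta^{-1}$ in place of $\theta$.
The difference $\Tw u-u$ vanishes for $z$ outside a compact subset of $I$.
Hence it lies in $\Sp_0$, and the minors of $\Tw u$ and $u$ have the same integrals.
Integrate the first three terms of \eqref{W-strat} for the field $\Tw u$ over the plane at height $z$.
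By \eqref{DU} and unitarity the result is $\rho(z)$ times the value of
$$
2\|Du\|^2-(Bu,Du)+\|\nabla'u\|^2
$$
at height $\theta(z)$, with norms and products in $L^2(Q)$.
Likewise $\|\Tw u(\cdot,z)\|=\|u(\cdot,\theta(z))\|$.
Since $d\theta=\rho\,dz$, Lemma~\ref{criterion} applies with
$\Med^{(1)}=\Med_0$ and $\Med^{(2)}=\Med_\sigma$.

Now let $Q={]0,l_1[}\times{]0,l_2[}$.
Extend a field by reflection in the side walls, taking $u_j$ odd in $x_j$ for $j=1,2$,
and taking all other parities even.
This identifies the $H^1$ fields on $Q\times I$ which satisfy $u\cdot\nu=0$ on the belt with
the $H^1$ fields on $\mathbb T\times I$ having these parities.
Here $\mathbb T$ is the torus with periods $2l_1$ and $2l_2$.
$B$ commutes with the reflections, and every term in \eqref{W-strat} is even.
Define $\Tw$ by \eqref{U-strat} on $\mathbb T\times I$ and as the identity for $z\notin I$.
The argument above then applies unchanged.
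Elements of $\Sp_0$ extend in the same way to $H_0^1(\mathbb T\times{]0,1[})^3$, which gives
G\aa rding's inequality.
\end{proof}

\begin{Remark}
Let $|\xi'|=1$ and $\xi_3=\rho s$.
By \eqref{W-strat} the eigenvalues of $A/\rho$ are
$$
\lambda_0=2s^2+1,\qquad\lambda_\pm=2(s\pm d)^2+7/8,\qquad d=1/\rho-1/4>1/4.
$$
We may assume $s\ge0$. Then $\lambda_+$ is the largest.
The quotient $\lambda_+/\lambda_0$ increases strictly with $d$ for fixed $s$, and
$\lambda_+/\lambda_-$ does so for fixed $s-d$.
For $\xi'=0$ the eigenvalues coincide.
Hence $\kappa$ is a strictly decreasing function of $\rho$. It is not constant if $\sigma\neq0$.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We may assume $\{|x'|\le4r,\ |z|\le r\}\subset\Omega$.
Let $N$ be large and $h=N^{-2}<r/2$.
Choose a smooth density $0<\rho^{(1)}\le N^2$ which equals $N^2$ outside
$\{|x'|<r/2,\ z<-h/2\}$ and equals $N^{-2}$ on $\{x'=0,\ z\le-h\}$.
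Put $\Med^{(1)}=(\rho^{(1)},C_2,0)$.

Take $0\neq\sigma\in C_c^\infty(]0,h[)$ with $\int\sigma=0$.
Let $\chi(x')$ be a cutoff supported in $|x'|<3r$ and equal to $1$ for $|x'|\le2r$.
Set $g=\chi|x'|^2/2$ and
\begin{gather*}
\rho^{(2)}=(1+\chi\sigma)\rho^{(1)},\qquad C^{(2)}=C_{2/(1+\chi\sigma)},\\
R^{(2)}=\sigma
\begin{pmatrix}\partial_2^2g&-\partial_1\partial_2g&0\\
-\partial_1\partial_2g&\partial_1^2g&0\\0&0&0\end{pmatrix}.
\end{gather*}
This medium is admissible if $\sup|\sigma|$ is small.
It equals $\Med^{(1)}$ outside $Z=\{|x'|\le3r,\ 0\le z\le h\}$.
Choose $x_0=(0,z_0)$ with $\sigma(z_0)\neq0$.
At the least wave speed, the vertical segment which reaches $x_0$ from the boundary below
takes time $O(1/N+hN)=O(1/N)$.

Within distance $r/2$ of the ring $Z\cap\{|x'|\ge r\}$ the first medium is homogeneous,
with wave speeds $O(1/N)$.
Hence, for large $N$, every solution $u$ for $\Med^{(1)}$ which starts from rest vanishes
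near this ring up to time $T$.
By interior ellipticity $u$ is smooth in $\Omega$.
Let $\tilde u=\Tw(1_Zu)$ in $Z$ and $\tilde u=u$ elsewhere.
Since $|\theta(z)-z|<r$, the field $\tilde u$ is smooth and vanishes in $Z\cap\{|x'|\ge2r\}$.
In the rest of $Z$ the media are $\Med_0$ and $\Med_\sigma$, apart from the common factor
$N^2$ in the density.
By \eqref{W-strat}, the operator $u\mapsto\rho^{-1}\nabla\cdot S$ of $\Med_\sigma$ is
$$
L_\sigma=2(\rho^{-1}D)^2-B\rho^{-1}D+\Delta'.
$$
Equation \eqref{DU} gives $L_\sigma\Tw=\Tw L_0$.
So $\tilde u$ solves the equation of $\Med^{(2)}$ for $t\le T$, and it equals $u$ near $\partial\Omega$.
\end{proof}

\section{Plane Elastodynamic Equations}
\label{section:plane}

From now on $n=2$ and $\Omega$ is bounded.
It is classical that the equations of a homogeneous orthotropic medium decouple when
$C_{1122}=-C_{1212}$.
We start from such a medium and move the two components of $u$ by different diffeomorphisms.
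Both are derived from one Airy stress function.

Let $\phi\in C^\infty(\overline\Omega)$.
Subscripts on $\phi$ denote derivatives, and we assume $|\phi_{ij}|\le1/10$. Define
\begin{gather*}
R^\phi=\begin{pmatrix}\phi_{22}&-\phi_{12}\\-\phi_{12}&\phi_{11}\end{pmatrix},\\
C^\phi E:E=c_1E_{11}^2+c_2E_{22}^2-2E_{11}E_{22}+4E_{12}^2,\\
c_1=\frac{2+\phi_{12}^2}{1+\phi_{11}}-\phi_{22},\qquad
c_2=\frac{2+\phi_{12}^2}{1+\phi_{22}}-\phi_{11}.
\end{gather*}
Then $\nabla\cdot R^\phi=0$, and $C^\phi$ is positive definite because $c_1,c_2>1$.
We have
\begin{equation}
\label{W-plane}
W=A_1\nabla u_1\cdot\nabla u_1+A_2\nabla u_2\cdot\nabla u_2-2J_{12},
\end{equation}
where $A_1=R^\phi+\diag(c_1,1)$ and $A_2=R^\phi+\diag(1,c_2)$. Explicitly,
\begin{equation}
\label{A-one}
A_1\xi\cdot\xi=\frac{2\xi_1^2}{1+\phi_{11}}
+(1+\phi_{11})\Big(\xi_2-\frac{\phi_{12}\,\xi_1}{1+\phi_{11}}\Big)^2,
\end{equation}
and the formula for $A_2$ is obtained by interchanging the indices.
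So $C^\phi$ and $R^\phi$ form an admissible medium with any positive density in $C(\overline\Omega)$.
For $\phi=0$ we obtain a constant tensor $C^0$ and no stress. Put
$$
\Theta_1(x)=(x_1+\phi_1(x),\,x_2),\qquad\Theta_2(x)=(x_1,\,x_2+\phi_2(x)).
$$

\begin{Proposition}
\label{plane-equivalence}
Assume that $\Theta_1$ and $\Theta_2$ are diffeomorphisms of $\overline\Omega$ which fix each
point of $\Gamma$, and let $\partial\Omega\setminus\Gamma$ be clamped.
Assume that $0<\rho\in C(\overline\Omega)$ satisfies
\begin{equation}
\label{compatibility}
(1+\phi_{11})\,\rho\circ\Theta_1=(1+\phi_{22})\,\rho\circ\Theta_2.
\end{equation}
Denote this function by $\tilde\rho$.
Then the media $(\rho,C^0,0)$ and $(\tilde\rho,C^\phi,R^\phi)$ have the same map $\Lambda_\Gamma$.
\end{Proposition}

\begin{proof}
On $\Gamma$ we have $\nabla\phi=0$, hence $R^\phi\nu=0$.
Set $\Tw u=(u_1\circ\Theta_1,\,u_2\circ\Theta_2)$.
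This is an automorphism of $\Sp$ which preserves boundary values.
So it preserves the integral of $J_{12}$.
The Jacobian of $\Theta_j$ is $1+\phi_{jj}$.
Thus \eqref{compatibility} gives $\int\tilde\rho\,|\Tw u|^2=\int\rho|u|^2$.
By the chain rule and \eqref{A-one},
$$
A_1\nabla(u_1\circ\Theta_1)\cdot\nabla(u_1\circ\Theta_1)
=(1+\phi_{11})\,\big(2(\partial_1u_1)^2+(\partial_2u_1)^2\big)\circ\Theta_1,
$$
and similarly for $u_2$.
Integrate, and apply \eqref{W-plane} and Lemma~\ref{criterion}.
\end{proof}

\begin{Remark}
\label{remark-plane}
Suppose that, on some open set, $\phi$ depends only on $x_1+x_2$ or only on $x_1-x_2$.
There $c_1=c_2=(2-\phi_{11})/(1+\phi_{11})$.
Since $\det A_1=\det A_2=2$, we find
$$
\kappa+\kappa^{-1}=\tr(A_2^{-1}A_1)=2+(c_1-1)^2/2.
$$
At points of this set where $\phi_{11}\neq0$, each of $R^\phi$, $C^\phi$, and $\kappa$
differs from its value for $\phi=0$.
\end{Remark}

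\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
For $\rho=1$, equation \eqref{compatibility} is the wave equation $\phi_{11}=\phi_{22}$.
Let $F\neq0$ be smooth, even, $2$-periodic, and supported close to the odd integers,
with $|F''|\le1/20$. On the closed square put
$$
\phi=F(x_1+x_2)+F(x_1-x_2).
$$
Then $\phi_j=0$ when $x_j=\pm1$.
So $\Theta_1$ maps each horizontal chord of the square diffeomorphically onto itself, and
$\Theta_2$ does the same for vertical chords.
The support of $\phi$ lies as close as we please to the curve $|x_1|+|x_2|=1$.
Extending by zero, we may therefore regard $\phi$ as a smooth function on $\overline\Omega$
which vanishes near $\Gamma$, and the $\Theta_j$ as diffeomorphisms of $\overline\Omega$.
Now apply Proposition~\ref{plane-equivalence} and Remark~\ref{remark-plane}.
\end{proof}

\section{Amplification of Waves}
\label{section:amp}

We now write $(x,y)$ for $(x_1,x_2)$ and treat $y$ as an evolution variable.
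It is unrelated to the physical time $t$.
The linearization of \eqref{compatibility} at $\phi=0$ is
\begin{equation}
\label{linear}
\partial_y(\rho\,\partial_y\phi)=\partial_x(\rho\,\partial_x\phi).
\end{equation}
We construct a density which amplifies waves coming out of the origin.
For $\gamma>0$ and $0<y\le1$ put
$$
e_\gamma(y)=\exp\big(-\gamma(\log_2y)^2\big).
$$
This function is increasing.
If $\gamma'<\gamma$ then $y^{-K}e_\gamma=O(e_{\gamma'})$ for every $K$.
We write $\|\nabla\phi(y)\|$ for the norm of $(\phi_x,\phi_y)(\cdot,y)$ in $L^2(\RR)$.
The letters $K$ and $K_m$ denote constants which may change from line to line.
A function is \emph{tempered} if it and each of its derivatives have a bound of the form $Ky^{-K}$.

\begin{Proposition}
\label{amplifier}
Let $0<\alpha<1$.
There is a real $\omega\in C^\alpha(\RR^2)$, supported in $\{2|x|\le y\le1/4\}$,
smooth except at the origin, and tempered, such that the following holds for
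\eqref{linear} with $\rho=e^{2\omega}$.

\emph{(a)} If $0<y\le y'\le1$, every smooth solution on $\RR\times[y,y']$ with compact support satisfies
\begin{equation}
\label{growth}
\|\nabla\phi(y')\|\le Ky^{-K}\,\frac{e_{2/\pi}(y')}{e_{2/\pi}(y)}\,\|\nabla\phi(y)\|.
\end{equation}

\emph{(b)} There are numbers $y_l\downarrow0$ and smooth solutions $\phi^l$ on $\RR\times[y_l,1]$,
supported in $|x|\le y$, such that
\begin{equation}
\label{size}
\|\nabla\phi^l(y)\|\le Ke_{0.45}(y),\qquad\|\nabla\phi^l(1)\|\ge1/K.
\end{equation}
For every $m$, the Cauchy data of $\phi^l$ at $y_l$ have $H^m$ norms at most $K_me_{0.45}(y_l)$.
The constants do not depend on $l$.
\end{Proposition}

The building block is a resonance for an ordinary differential equation.

\begin{Lemma}
\label{resonance}
There are absolute constants $K$ and $K_m$ with the following property.
If $k\ge K$ and $\tau\ge Kk$, there is a real $h\in C_c^\infty(]-\tau,\tau[)$ such that
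$$
|h^{(m)}|\le K_mk/\tau\quad(m\ge0),\qquad\int|h'|\le4k/\pi+K,
$$
and such that the solution of $(e^{2h}f')'+e^{2h}f=0$ with $f(Y)=e^{iY}$ for $Y\le-\tau$ satisfies
$$
f(Y)=\mu e^{iY}+\beta e^{-iY}\quad\text{for $Y\ge\tau$},\qquad|\beta|\ge e^k/K.
$$
\end{Lemma}

Its proof is postponed to section~\ref{section:lemma}.

\begin{proof}[Proof of Proposition~\ref{amplifier}]
Fix $M\ge3$ with $M^{1-\alpha}>2^\alpha$.
The points $P_k=2^{-k}((-1)^k/3,\,1)$ are the corners of a characteristic zigzag which ends at the origin.
The function
$$
\zeta_k=100\,(2M)^{k+1}\big(y-(-1)^kx-\tfrac23\,2^{-k}\big)
$$
vanishes at $P_k$ and $P_{k+1}$. Put
$$
\Sigma_k=\{|\zeta_k|\le M^k,\ |\zeta_{k-1}|\le M^k\}.
$$
On this rectangle the two functions $y\pm x$ differ by at most $2^{-k}/100$ from their values
at $P_k$, which are $\frac23\,2^{-k}$ and $\frac43\,2^{-k}$.

For given $k$ introduce coordinates by $Y-X=\zeta_k$ and $Y+X=\zeta_{k-1}$.
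Equation \eqref{linear} has the same form in $(X,Y)$, because it is invariant under
translating, rescaling, and interchanging the two characteristic coordinates.
Let $\tau=M^k/10$, so that $\Sigma_k=\{|X|+|Y|\le10\tau\}$.
Choose $k_0\ge3$ so large that Lemma~\ref{resonance} applies for all $k\ge k_0$.
It gives $h_k$, $f_k$, $\mu_k$, and $\beta_k$.
Fix $\chi\in C_c^\infty(]-8,8[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-7,7]$. Define
$$
\omega_k=h_k(Y)\chi(X/\tau),\qquad\omega=\sum_{k\ge k_0}\omega_k.
$$
Then $\omega_k$ is supported in the interior of $\Sigma_k$.
Its derivatives of order $m$ in $(x,y)$ are bounded by $K_mkM^{-k}(2M)^{mk}$.
Hence $\omega$ is tempered, and the norms
$\|\omega_k\|_{C^\alpha}\le Kk(2^\alpha M^{\alpha-1})^k$ are summable.

We prove (a).
In the strip $\frac34\,2^{-k}\le y\le\frac32\,2^{-k}$ we have $\omega=\omega_k$.
There a solution satisfies
$$
\partial_Y\big(\rho(\phi_Y^2+\phi_X^2)\big)-\partial_X(2\rho\phi_X\phi_Y)
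=\rho_Y(\phi_X^2-\phi_Y^2)\le2|h_k'|\,\rho(\phi_Y^2+\phi_X^2).
$$
Multiply by $\exp(-2\int_{-\infty}^Y|h_k'|)$ and integrate between two lines $y=\text{const}$.
In the coordinates $(X,Y)$ these lines have slope $-(2M-1)/(2M+1)$, so they are spacelike
uniformly in $k$.
It follows that $\|\nabla\phi(y)\|$ grows within the strip by a factor of at most $Ke^{4k/\pi}$.
The strips are adjacent, and above the top one the norm is conserved.
Multiplying these factors gives \eqref{growth}.

We turn to (b).
Define $a_{k_0-1}=1$ and then $a_k$ by $a_{k-1}=\overline{a_k\beta_k}$. Thus
\begin{equation}
\label{amplitudes}
|a_k|\le\exp(-k^2/2+Kk).
\end{equation}
Consider the free wave $w_k=\chi(7\zeta_k/M^k)\RE(a_ke^{i\zeta_k})$.
Let $w_k+v_k$ be the solution of \eqref{linear}, with the single density $e^{2\omega_k}$,
for which $v_k=0$ when $Y\le-\tau$.
By finite speed of propagation, $v_k$ is supported where $\zeta_k,\zeta_{k-1}\ge-M^k$.
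In particular $|x|\le y$ and $y\ge0.99\cdot2^{-k}$ on $\supp v_k$.
The energy estimate above gives
\begin{equation}
\label{scattered}
\|\nabla w_k(y)\|+\|\nabla v_k(y)\|\le|a_k|e^{Kk}\quad\text{for all $y$.}
\end{equation}

Outside $\supp\omega_k$, the derivative $\partial v_k/\partial\zeta_k$ is constant along the lines
$\zeta_k=\text{const}$, and likewise for $\zeta_{k-1}$.
So the first derivative vanishes when $|\zeta_k|\ge M^k$, and the second when $|\zeta_{k-1}|\ge M^k$.
Comparing the values of $y\pm x$, we see that $\zeta_k>M^k$ on $\Sigma_j$ for $j\le k-1$, and
$\zeta_{k-1}>M^k$ on $\Sigma_j$ for $j\le k-2$. Hence
\begin{equation}
\label{no-interference}
dv_k=0\quad\text{on $\Sigma_j$ if $j\neq k,k-1$.}
\end{equation}
In the trapezoid $|Y|\le\tau$, $|X|\le6\tau-Y$, neither cutoff is felt.
There $w_k+v_k=\RE(a_kf_k(Y)e^{-iX})$.
So on the segment $Y=\tau$, $|X|\le5\tau$, this solution has the Cauchy data of
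$$
\RE(a_k\mu_ke^{i\zeta_k})+\RE(a_{k-1}e^{i\zeta_{k-1}}).
$$
On $\Sigma_{k-1}$ we have $|\zeta_{k-1}|\le M^{k-1}\le4\tau$.
Following the lines $\zeta_{k-1}=\text{const}$ from the segment to $\Sigma_{k-1}$, we obtain
\begin{equation}
\label{relay}
dv_k=dw_{k-1}\quad\text{on $\Sigma_{k-1}$.}
\end{equation}

For $l\ge k_0$ put $y_l=\frac34\,2^{-l}$ and
$$
\phi^l=w_l+\sum_{k=k_0}^lv_k,\qquad y\ge y_l.
$$
For $y\ge y_l$ the support of $w_l$ lies in $|x|\le y$ and meets no $\Sigma_j$ other than $\Sigma_l$.
By \eqref{no-interference} and \eqref{relay}, $d\phi^l=d(w_k+v_k)$ on $\Sigma_k$ for $k_0\le k\le l$.
Outside $\supp\omega$ all summands are free waves.
Hence $\phi^l$ solves \eqref{linear}.
At height $y$ only the terms with $2^{-k}\le2y$ contribute.
So \eqref{amplitudes} and \eqref{scattered} give the upper bound in \eqref{size}.
The Cauchy data at $y_l$ are those of $w_l$, and \eqref{amplitudes} gives the bounds for them.
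Finally, $d\phi^l=dw_{k_0-1}$ on $\Sigma_{k_0-1}$.
This gives a lower bound for $\|\nabla\phi^l(2^{1-k_0})\|$ which is independent of $l$,
and the norm is conserved from there on.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}

We let a solution of \eqref{compatibility} grow out of the origin, and then fold it
by two reflections into a solution with compact support.
The nonlinear terms will be of size $e_{0.8}$.
They can be controlled by \eqref{growth} because $0.8>2/\pi$.

Take $\rho=e^{2\omega}$ from Proposition~\ref{amplifier}.
Equation \eqref{compatibility} reads
\begin{equation}
\label{nonlinear}
\phi_{yy}-b\,\phi_{xx}=b-1,\qquad
b=\exp\big(2\omega(x+\phi_x,y)-2\omega(x,y+\phi_y)\big).
\end{equation}
Put $\psi=e^\omega\phi$ and $Z=(\psi,\psi_x,\psi_y)$.
This substitution removes the first order terms from the linearization \eqref{linear}.
So \eqref{nonlinear} becomes
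\begin{equation}
\label{psi-equation}
\psi_{yy}-b\,\psi_{xx}=V\psi+F,\qquad V=e^{-\omega}(\partial_y^2-\partial_x^2)e^\omega.
\end{equation}
Here $b$ and $F$ are smooth functions of $(x,y,Z)$.
At $Z=0$ the function $b-1$ vanishes, and $F$ vanishes to second order.
Fix $K_*$ so large that $|Z|\le y^{K_*}/K_*$ implies $|\nabla\phi|\le y/10$ and $1/2\le b\le2$.
In this region $b$, $V$, and $F$ are tempered. Set
$$
N_m(y)=\|\psi(\cdot,y)\|_{H^m}+\|\psi_y(\cdot,y)\|_{H^{m-1}}.
$$

Let $\delta>0$ be small.
Constants below depend neither on $\delta$ nor on $l$.
Solve \eqref{nonlinear} with the Cauchy data of $\delta\phi^l$ at $y_l$.
We use the standard local theory of quasilinear wave equations, \cite[Sect.~6.4]{Hormander}.
It gives a smooth solution which persists as long as its $C^2$ norm stays bounded and $Z$ stays
in a compact subset of the region of hyperbolicity.
Assume that
\begin{equation}
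\label{bootstrap}
N_3(y)\le\delta^{3/4}e_{0.4}(y)\quad\text{for $y_l\le y\le y^*$,}
\end{equation}
where $y^*\le1$. For small $\delta$ this holds with strict inequality at $y_l$.
It implies $|Z|\le y^{K_*}/(2K_*)$.
Then $b=1$ where $|x|\ge y$, and so $\phi=0$ there.

By Taylor's formula $\phi-\delta\phi^l$ solves \eqref{linear} with zero Cauchy data and with a source
whose $L^2$ norm is at most $Ky^{-K}N_3^2\le K\delta^{3/2}y^{-K}e_{0.8}$.
Duhamel's formula and \eqref{growth} give
\begin{equation}
\label{remainder}
\|\nabla(\phi-\delta\phi^l)(y)\|\le K\delta^{3/2}e_{2/\pi}(y).
\end{equation}
With \eqref{size} and Poincar\'e's inequality we get $N_1\le K\delta e_{0.44}$.

Let $m\ge2$. The energy
$$
\mathcal E_m^2=\int\Big(\psi^2+\sum_{j<m}\big((\partial_x^j\psi_y)^2+b\,(\partial_x^j\psi_x)^2\big)\Big)\,dx
$$
is comparable to $N_m^2$.
Sobolev's inequality and \eqref{psi-equation} give $\|\nabla b\|_{L^\infty}\le Ky^{-K}N_3$
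along the solution.
The Moser inequalities for products and compositions give, for $j<m$,
\begin{gather*}
\|[\partial_x^j,b]\psi_{xx}\|_{L^2}+\|\partial_x^jF\|_{L^2}\le K_my^{-K_m}N_3N_m,\\
\|\partial_x^j(V\psi)\|_{L^2}\le K_my^{-K_m}N_{m-1}.
\end{gather*}
Hence
$$
\mathcal E_m'\le K_m(1+y^{-K_m}N_3)\,\mathcal E_m+K_my^{-K_m}N_{m-1}.
$$
By \eqref{bootstrap} the integral of $y^{-K_m}N_3$ is bounded. Gronwall's inequality yields
$$
N_m(y)\le K_mN_m(y_l)+K_m\int_{y_l}^ys^{-K_m}N_{m-1}(s)\,ds.
$$
By induction on $m$, $N_m=O(\delta e_\gamma)$ for every $\gamma<0.44$. In particular,
\begin{equation}
\label{all-orders}
N_m(y)\le K_m\delta\,e_{0.4}(y)\quad\text{for all $m$.}
\end{equation}
For small $\delta$ the case $m=3$ improves \eqref{bootstrap} by a factor $1/2$.
So the solution exists up to $y=1$, and \eqref{remainder} and \eqref{all-orders} hold throughout.

The equation and \eqref{all-orders} bound all derivatives in $y$ as well.
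As $l\to\infty$, a subsequence of these solutions converges in $C^\infty$ on compact subsets of
$\{0<y\le1\}$. Call the limit $\phi$.
It is supported in $|x|\le y$, and each of its derivatives is $O(\delta y^j)$ for every $j$.
By \eqref{size} and \eqref{remainder},
$$
\|\nabla\phi(1)\|\ge\delta/K-K\delta^{3/2}>0.
$$
For $y\ge1/2$ we have $b=1$.
Extend $\phi$ as a free wave to $y\ge1$ and by zero to $y\le0$.
We obtain a solution $\phi\in C^\infty(\RR^2)$ of \eqref{compatibility}.
Its first and second derivatives are $O(\delta)$, uniformly on $\RR^2$.

It remains to fold. Put $p=y+x$ and $q=y-x$.
For $y\ge1$ we have $\phi=G(p)+H(q)$, where $G'$ and $H'$ are supported in $[0,2]$ and are not both zero.
Also $\phi=0$ if $p\le0$ or $q\le0$.
Thus $\phi$ is independent of $p$ where $p\ge2$, and independent of $q$ where $q\ge2$.
In both regions $\rho=1$.
Keep $\phi$ and $\rho$ on the quadrant $p,q\le3$, and extend them evenly across the lines
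$p=3$ and $q=3$.
The new functions agree with the old ones for $p,q\le4$.
Hence the new $\phi$ is smooth, and \eqref{compatibility} holds on the quadrant.
The two reflections are
$$
(x,y)\mapsto(3-y,\,3-x),\qquad(x,y)\mapsto(y-3,\,x+3).
$$
Each of them interchanges the two sides of \eqref{compatibility}.
So this equation holds in the whole plane.

Now $\phi$ and $\rho-1$ are supported in the square $0\le p,q\le6$.
The density $\rho$ is $C^\alpha$, and it is smooth except at the four corners.
Equation \eqref{compatibility} and the size of $\phi_{ij}$ are preserved by translations and by
the scaling $(\phi,\rho)\mapsto(r^2\phi(\cdot/r),\rho(\cdot/r))$.
We may therefore assume that the square lies in $\Omega$.
For small $\delta$ we have $|\phi_{ij}|\le1/10$.
Then $\Theta_1$ and $\Theta_2$ are diffeomorphisms of the plane which are the identity outside the
square and at its corners.
Apply Proposition~\ref{plane-equivalence} with $\Gamma=\partial\Omega$ to
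$$
\Med^{(1)}=(\rho,C^0,0),\qquad\Med^{(2)}=(\tilde\rho,C^\phi,R^\phi).
$$
It gives $\Lambda^{(1)}=\Lambda^{(2)}$.
The density $\tilde\rho$ has the same regularity as $\rho$.
Since $G''$ or $H''$ is not zero, Remark~\ref{remark-plane} applies in one of the strips
$2<p<4$ and $2<q<4$.
It shows that $R^{(2)}\neq0$ and that $C^{(2)}$ and $\kappa^{(2)}$ are not constant. \qed

\begin{Remark}
The range $\alpha<1$ is optimal for equation \eqref{compatibility}.
If $\rho$ is Lipschitz and $\phi\in C_c^\infty(\RR^2)$, then $b$ is Lipschitz and
$|b-1|\le K|\nabla\phi|$.
The energy inequality for \eqref{nonlinear} then forces $\phi=0$.
\end{Remark}

\section{Proof of Lemma~\ref{resonance}}
\label{section:lemma}

Put $N=\tau/4$ and $\epsilon=k/(2N)$.
By hypothesis we may assume that $\epsilon$ is small and that $k$ and $N$ are large.
Choose $\eta\in C_c^\infty(]-N-1,N+1[)$ with $\eta=1$ on $[-N,N]$, such that $\eta$ and its
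derivatives are bounded independently of $N$. Define
$$
g(\vartheta)=-\epsilon\,\eta(\vartheta)\sin2\vartheta,\qquad
Y(\vartheta)=\vartheta-\int_0^\vartheta g'(s)\sin2s\,ds.
$$
Then $1/2\le dY/d\vartheta\le3/2$.
Let $\vartheta(Y)$ be the inverse function, and put $h(Y)=g(\vartheta(Y))$.
The claims about the support and the derivatives of $h$ follow. Moreover
$$
\int|h'|=\int|g'|=2\epsilon\int_{-N}^N|\cos2\vartheta|\,d\vartheta+O(\epsilon)=\frac{4k}\pi+O(1).
$$

By construction $\vartheta'=1+h'\sin2\vartheta$. Put
$$
r(Y)=\exp\Big(-\int_{-\infty}^Yh'\cos2\vartheta\Big),\qquad f_0=e^{-h}r\sin\vartheta.
$$
Differentiation gives $f_0'=e^{-h}r\cos\vartheta$ and then $(e^{2h}f_0')'=-e^{2h}f_0$.
So $f_0$ is a real solution.
It is a sinusoid of amplitude $1$ for $Y\le-\tau$ and of amplitude $r(\tau)$ for $Y\ge\tau$.
Integration by parts gives
$$
\log r(\tau)=-\int g'\cos2\vartheta\,d\vartheta
=2\epsilon\int\eta\sin^22\vartheta\,d\vartheta=k+O(1).
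$$
We have $f_0=\RE(cf)$ with $|c|=1$. Hence $r(\tau)\le|\mu|+|\beta|$.
Since $e^{2h}\IM(\bar ff')$ is constant, $|\mu|^2-|\beta|^2=1$.
Therefore $1+2|\beta|\ge e^{k+O(1)}$, which gives the bound for $\beta$. \qed

\end{document}
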